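\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{How to Keep a Bad Risk Bad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Someone who turns down each of two independent gambles should not come to want one because she has been saddled with the other. Pratt and Zeckhauser (1987) call such a decision-maker \emph{proper}. We settle three questions about this property. First, properness at every sure wealth does not imply properness at random wealth. Second, a utility is proper after the addition of every exponential utility if and only if it is standard in the sense of Kimball (1993), and sums of proper utilities need not be proper. Third, no weakening of standardness to another pointwise condition on derivatives, of any order, guarantees properness. In particular, no such condition characterizes it. We draw implications for hedging and for state-dependent preferences.
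\end{abstract}

\maketitle
\noindent\textbf{\textit{JEL Classifications:}} D80; D81

\section{Introduction}

Risks rarely arrive one at a time. A farmer chooses a crop while exposed to interest rates, and a worker chooses a portfolio while exposed to layoffs. Economists usually expect such risks to aggravate one another even when they are independent, so that insuring one makes a person more willing to bear another. Risk aversion alone does not deliver this conclusion. Neither does decreasing risk aversion.

\citet{PZ} isolate the property that does. A decision-maker (DM) is \emph{proper} if an undesirable risk stays undesirable when she is made to bear a second, independent, undesirable risk. Her initial wealth may itself be random. If the requirement is imposed only at sure initial wealth, she is \emph{fixed-wealth proper}. \citet{PZ} show that mixtures of exponential utilities are proper. \citet{K93} extends this to all \emph{standard} utilities, those whose absolute risk aversion and absolute prudence both decline with wealth.

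An analyst who wants to assume properness itself meets three basic questions. Is it enough to impose it at sure wealth? Does it survive averaging, as when the DM is unsure of her future tastes? And can it be read from the derivatives of the utility function, as decreasing risk aversion can, or at least be secured by a condition on derivatives weaker than Kimball's? To our knowledge, all three have remained unanswered.

The neighboring concepts encourage optimism. Properness is weaker than standardness and stronger than decreasing risk aversion. Each of those is inherited under background risk, is preserved by sums, and is a system of differential inequalities. We show that properness has none of these features.

Theorem \ref{mix} identifies exactly when averaging is harmless: \(u+v\) is proper for every exponential \(v\) if and only if \(u\) is standard. Theorem \ref{background} separates the two definitions of \citet{PZ}. It exhibits a DM who is proper at every sure wealth, yet who, facing a background risk of arbitrarily small variance, \textit{rejects a gamble and accepts two independent copies of it}.

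Theorems \ref{germ} and \ref{test} determine what derivatives can reveal. On the necessary side, nothing of substance can be added to the two known local inequalities: a function that satisfies them strictly at a point coincides, near that point, with a proper utility. On the sufficient side, Kimball's condition cannot be relaxed at all. A test on derivatives that admits every standard utility and even one other utility also admits an improper one.

We turn to hedging and to uncertain tastes in \S\ref{apps}. There, a DM who is proper in each of two states of health becomes \emph{less} risk averse when a fair coin flip is added to her wealth. In \S\ref{variants} we give two conditions that compare different wealth levels. The first describes a class of proper utilities that is closed under sums and background risk and allows prudence to rise. The second is necessary and sufficient for properness.

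\subsection{Related Work}

The closest papers are \citet{PZ} and \citet{K93}. Besides introducing the concept, the former derives analytical necessary conditions and sufficient conditions, including the local inequality in Lemma \ref{local}, and shows by example that this inequality is not sufficient. That example defeats one test on derivatives. Theorem \ref{test} defeats every test more permissive than standardness. The latter paper characterizes standardness through risks that raise expected marginal utility, and shows that it implies properness. Theorems \ref{mix} and \ref{test} are converses to this implication. \citet{FSS} give another characterization of standardness, through the demand for contingent claims.

\citet{GP} study \emph{risk vulnerability}, the weaker requirement that unfair background risks raise risk aversion. They show that, given decreasing risk aversion, the local inequality is sufficient for it. Thus Kimball's condition can be relaxed when the goal is vulnerability, though not when the goal is properness.

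Preservation results go back to \citet{P64}, for sums, and to \citet{KRW} and \citet{N82}, for background risk. \citet{Suen} shows that standardness can be lost under efficient risk sharing. That operation differs from ours, since a group divides its wealth among its members, whereas we evaluate every utility at the same wealth.

Our preliminary tools are familiar ones. Lemmas \ref{local}, \ref{necessary}, and \ref{sufficient} are conditions of the kind developed by \citet{PZ} and systematized by the diffidence theorem of \citet{GK}. We claim no novelty for them and include proofs for completeness. Proposition \ref{exact} uses a separation argument in the tradition of \citet{F75}.

\section{Model}

A \emph{utility} is an infinitely differentiable \(u\colon\R\to\R\) with \(u'>0>u''\). A \emph{risk} is a bounded random variable, and risks that appear together are independent.\footnote{Each violation of properness that we exhibit involves a bounded range of wealth. After translating and restricting the utility, it is also a violation on the positive half-line.} Risk \(x\) is \emph{undesirable} at the possibly random wealth \(z\) if \(\E u(z+x)\le \E u(z)\), and \emph{marginal} if equality holds.

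\begin{definition}\label{defproper}
Utility \(u\) is \textit{proper} if, for all risks \(z\), \(x\), and \(y\),
\[
x \text{ and } y \text{ are undesirable at } z\quad\Rightarrow\quad \E u(z+x+y)\le \E u(z+y).
\]
It is \textit{fixed-wealth proper} if this implication holds whenever \(z\) is a constant.
\end{definition}

The \emph{derived utility} is \(u_z(w)\coloneqq\E u(w+z)\). Hence \(u\) is proper if and only if every \(u_z\) is fixed-wealth proper.

Absolute risk aversion and absolute prudence \citep{K90} are
\[
A\coloneqq-\frac{u''}{u'}\quad\text{and}\quad P\coloneqq-\frac{u'''}{u''},\qquad\text{so that}\qquad A'=-A(P-A).
\]
Utility \(u\) has decreasing absolute risk aversion (DARA) if \(A'\le0\), or equivalently \(P\ge A\). Under DARA, the certainty equivalent of any risk is nondecreasing in wealth \citep{P64}. Utility \(u\) is \emph{standard} if \(A'\le0\) and \(P'\le0\). It is \emph{exponential} if \(u(w)=-ce^{-bw}\) for some \(b,c>0\).

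DARA says that \(u'\) is log-convex, and standardness says that \(-u''\) is too. Sums and expectations of log-convex functions are log-convex, so both properties pass to sums and to derived utilities. Every standard utility is proper \citep{K93}. We recover this fact after Lemma \ref{sufficient}.

The interaction of small risks is governed by
\begin{equation}\label{Q}
Q_u(w,a)\coloneqq-u''''(w)-2au'''(w)-a^2u''(w)=-u''(w)\left[(P(w)-a)^2-P'(w)\right].
\end{equation}
For fixed \(w\) and \(a\), this expression is linear in \(u\).

\begin{lemma}\label{local}
A fixed-wealth proper utility satisfies
\begin{equation}\label{LP}
P\ge A\quad\text{and}\quad P'\le (P-A)^2
\end{equation}
everywhere. If a utility \(u\) violates the second inequality at \(w\), so that \(Q_u(w,A(w))<0\), then there are identically distributed two-outcome risks \(x\) and \(y\) with
\[
\E u(w+x)=\E u(w+y)<u(w)<\E u(w+x+y).
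\]
\end{lemma}
\begin{proof}
The argument is in Appendix \ref{applocal}.
\end{proof}

The second inequality in \eqref{LP} is equivalent to \(A''\ge A'A\), which is known as \emph{local properness}.

\section{Robust Properness}\label{main}

We start with averaging, which exposes the mechanism most plainly.

\begin{theorem}\label{mix}
The following are equivalent for a utility \(u\):
\begin{enumerate}
\item[(i)] \(u\) is standard;
\item[(ii)] \(u+v\) is proper for every standard \(v\);
\item[(iii)] \(u+v\) is fixed-wealth proper for every exponential \(v\).
\end{enumerate}
\end{theorem}
\begin{proof}
(i) \(\Rightarrow\) (ii) \(\Rightarrow\) (iii). Sums of standard utilities are standard, hence proper, and exponential utilities are standard.

(iii) \(\Rightarrow\) (i). Apply Lemma \ref{local} to \(u(w)-ce^{-w}\) and let \(c\downarrow0\). This shows that \(u\) satisfies \eqref{LP}, and in particular has DARA. Suppose that \(P'(w)>0\) at some \(w\). By \eqref{LP}, \(a\coloneqq P(w)>A(w)\). For \(b>a\), let \(v\) be the exponential utility with risk aversion \(b\) and
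\[
v'(w)=u'(w)\,\frac{a-A(w)}{b-a}.
\]
The risk aversion of \(u+v\) at \(w\) is then exactly \(a\). By \eqref{Q},
\[
\begin{split}
Q_{u+v}(w,a)&=u''(w)P'(w)+v'(w)\,b(b-a)^2\\
&=u''(w)P'(w)+u'(w)(a-A(w))\,b(b-a).
\end{split}
\]
The first term is strictly negative and the second vanishes as \(b\downarrow a\). For \(b\) near \(a\), Lemma \ref{local} contradicts (iii).
\end{proof}

The standard utilities therefore form the unique largest class of proper utilities that contains the exponentials and is closed under addition. Theorem \ref{germ} below supplies many proper utilities outside this class.

\subsection{Intuition}

Two forces appear in \eqref{Q}. The term \(-P'\) favors properness when prudence falls and works against it when prudence rises. The term \((P-a)^2\) is a cushion that always favors properness. Here \(a\) records which small gambles are marginal, namely those whose mean is about \(a/2\) times their variance.

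When \(u\) acts alone, \(a=A(w)\). If \(P(w)>A(w)\), the cushion can hide a rise in prudence. Adding an exponential utility changes which gambles are marginal, and can move \(a\) all the way to \(P(w)\), where the cushion is gone. The exponential utility brings a cushion of its own, but very little. Its weight must be of order \(1/(b-a)\), while its cushion per unit of weight is of order \((b-a)^2\).

\subsection{Random Wealth}

A background risk also averages utilities, but only translates of a single one. This turns out to be enough.

\begin{theorem}\label{background}
Fixed-wealth properness does not imply properness. Indeed, there is a fixed-wealth proper utility \(u\) with the following feature. For every \(\varepsilon>0\), there are a two-outcome wealth \(z\) with variance below \(\varepsilon\) and identically distributed two-outcome risks \(x\) and \(y\) such that
\[
\E u(z+x)=\E u(z+y)<\E u(z)<\E u(z+x+y).
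\]
\end{theorem}
\begin{proof}
The construction is in Appendix \ref{appbackground}.
\end{proof}

The starting point is \(w-e^{-w}\). Its prudence is identically \(1\), and its risk aversion at zero is \(1/2\). On a very short interval around zero, we make prudence fall, rise slightly, and fall again. Gambles confined to a small neighborhood of zero are protected by the cushion \((P-A)^2\approx1/4\). Outcomes that reach farther cannot pick up the rise without picking up one of the larger falls beside it. The DM is therefore proper at every sure wealth.

At very low wealth, however, her utility is almost exponential. A remote chance of a large loss thus plays the part of \(v\) in Theorem \ref{mix}, and removes the cushion.

\subsection{What Derivatives Reveal}

Lemma \ref{local} gives the necessary bound \(P'\le(P-A)^2\). Under DARA, Kimball's theorem gives the sufficient bound \(P'\le0\). One might hope to close the gap between them, perhaps with the help of higher derivatives. Neither bound can be moved.

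\begin{theorem}\label{germ}
Let \(u_*\) be infinitely differentiable near \(w_0\), with \(u_*'(w_0)>0>u_*''(w_0)\). If \(u_*\) satisfies both inequalities in \eqref{LP} strictly at \(w_0\), then some proper utility equals \(u_*\) on a neighborhood of \(w_0\).
\end{theorem}
\begin{proof}
This is deduced from Proposition \ref{cone} in Appendix \ref{appgerm}.
\end{proof}

On the sufficient side, we allow any condition that inspects one wealth level at a time. It need not be continuous, of finite order, or the same at all wealth levels.

\begin{definition}
A \textit{pointwise test} is a set \(\mathcal T\) of real sequences. Utility \(u\) \textit{passes} \(\mathcal T\) if \((w,u(w),u'(w),u''(w),\dots)\in\mathcal T\) for every \(w\in\R\).
\end{definition}

\begin{theorem}\label{test}
Let \(\mathcal T\) be a pointwise test that every standard utility passes. All utilities that pass \(\mathcal T\) are fixed-wealth proper if and only if all utilities that pass \(\mathcal T\) are standard.
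\end{theorem}
\begin{proof}
\((\Leftarrow)\) Standard utilities are proper.

\((\Rightarrow)\) This direction occupies Appendix \ref{apptest}.
\end{proof}

The idea is to take a utility that passes the test although its prudence rises somewhere, and to rebuild it to the left of the rise so that prudence is nearly constant there. At each wealth level, the new function has the derivatives of either the old one or a standard one, so it passes too. But a very poor DM with the new utility is almost exponential and has no cushion. A gamble whose prize reaches the region of rising prudence then produces a violation.

\begin{corollary}\label{cor}
The sum of two proper utilities need not be fixed-wealth proper. Moreover, no pointwise test characterizes either properness or fixed-wealth properness.
\end{corollary}
\begin{proof}
Theorem \ref{germ} yields a proper utility with \(P'(0)>0\), which is not standard. Theorem \ref{mix} gives the first statement. A test characterizing either property would be passed by this utility and by all standard ones, contrary to Theorem \ref{test}.
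\end{proof}

\section{Applications}\label{apps}

\subsection{Hedging and Bundling}

A producer with wealth \(z\) bears an unwanted price risk \(y\) and is considering an independent project \(x\). A market opens that lets her shed \(y\) at no cost. \citet{PZ} stress that such an opportunity can only encourage a proper producer to take on other risks. Suppose that we have verified her properness at every sure wealth. Theorem \ref{background} shows that the conclusion may still fail.

\begin{remark}
A fixed-wealth proper producer, whose initial wealth has arbitrarily small variance, may strictly want the project while unhedged and strictly reject it once hedged.
\end{remark}

The same DM behaves like the colleague in \citet{S63}, who refuses a single bet but accepts a bundle of them. She never does so when her wealth is certain.

\subsection{Uncertain Tastes}

Suppose that the DM's utility will be \(u\) or \(v\) with equal probability, depending on her health, and that health is independent of all financial risks. She ranks gambles by \(U=u+v\). Recall that she is \emph{risk vulnerable} if every background risk with nonpositive mean weakly raises her absolute risk aversion at every wealth. Proper utilities are risk vulnerable \citep{GP}. Averaging can destroy even this weaker property.

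\begin{remark}
There are a proper \(u\) and an exponential \(v\) for which a small fair coin flip strictly lowers the risk aversion of \(u+v\) at some wealth.
\end{remark}

To verify this, prescribe \((u',u'',u''',u'''')(0)=(1,-1,40,-80)\). Then \(A(0)=1<40=P(0)\) and \(Q_u(0,1)=1>0\), so Theorem \ref{germ} provides a proper \(u\) with these derivatives. With \(v(w)=-e^{-4w}/2\), the derivatives of \(U\) at zero are \((3,-9,72,-208)\), and its risk aversion there is \(3\). If \(z=\pm h\) with equal probability, then
\[
-U_z''(0)-3U_z'(0)=\tfrac{1}{2}h^2(208-216)+O(h^4),
\]
which is negative for small \(h>0\).

\section{Variants and Generalizations}\label{variants}

By Theorem \ref{test}, a sufficient condition that extends Kimball's must compare different wealth levels. We give two conditions that make such comparisons.

\subsection{Ripples in Prudence}

Declining prudence means that \(\log(-u'')\) is convex. With a uniform cushion, approximate convexity will do.

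\begin{proposition}\label{cone}
Fix \(D,r>0\) and set \(\lambda\coloneqq1-e^{-Dr}\). A utility \(u\) is proper if, everywhere,
\begin{enumerate}
\item[(a)] \(P-A\ge D\);
\item[(b)] \(P'\le\lambda^2/r^2\); and
\item[(c)] \(\left|\log(-u'')-\varphi\right|\le\lambda^2/16\) for some convex \(\varphi\colon\R\to\R\).
\end{enumerate}
The class of such utilities is closed under sums and under passage to derived utilities.
\end{proposition}
\begin{proof}
The argument is in Appendix \ref{appcone}.
\end{proof}

As \(r\downarrow0\), the bound in (b) tends to \(D^2\) and the tolerance in (c) tends to zero. Prudence may thus rise almost as steeply as a cushion of size \(D^2\) allows, provided that it does so briefly. There is no conflict with Theorem \ref{mix}, because (a) excludes the exponential utilities.

\subsection{An Exact Condition}

Write \(g_x(w)\coloneqq\E u(w+x)-u(w)\) for the gain from risk \(x\) at wealth \(w\).

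\begin{proposition}\label{exact}
Utility \(u\) is proper if and only if, for all risks \(x\) and \(y\) such that \(g_x\) and \(g_y\) are strictly negative at a common point, there are \(\alpha,\beta\ge0\) with
\begin{equation}\label{mult}
g_{x+y}(w)-g_y(w)\le\alpha g_x(w)+\beta g_y(w)\quad\text{for all }w\in\R.
\end{equation}
\end{proposition}
\begin{proof}
\((\Rightarrow)\) As \(z\) ranges over risks, the vectors
\[
\left(\E g_x(z),\ \E g_y(z),\ \E g_{x+y}(z)-\E g_y(z)\right)
\]
form a convex set. By properness, it misses \((-\infty,0)^2\times(0,\infty)\). Separation gives \(\alpha,\beta,\gamma\ge0\), not all zero, with \(\gamma(g_{x+y}-g_y)\le\alpha g_x+\beta g_y\) everywhere. Evaluating at the point where \(g_x\) and \(g_y\) are negative shows that \(\gamma>0\). Divide by \(\gamma\).

\((\Leftarrow)\) Let \(x\) and \(y\) be undesirable at a sure wealth. Apply \eqref{mult} there to \(x-\varepsilon\) and \(y-\varepsilon\), and let \(\varepsilon\downarrow0\). This shows that \(u\) is fixed-wealth proper, and hence has DARA.

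Now let \(x\) and \(y\) be undesirable at a random \(z\). Each of \(g_{x-\varepsilon}\) and \(g_{y-\varepsilon}\) is strictly negative at some point. By DARA, both are strictly negative at the lower of the two points. Apply \eqref{mult} to these risks, take the expectation over \(z\), and let \(\varepsilon\downarrow0\).
\end{proof}

The same weights must serve at every wealth level. Fixed-wealth properness does not impose this consistency, and two proper utilities need not agree on the weights. These are the two failures recorded in Theorem \ref{background} and Corollary \ref{cor}.

\appendix

\section{Omitted Proofs}

Throughout, \(m\coloneqq u'\) and \(n\coloneqq-u''\). Both are positive, and \(m'=-n=-Am\) and \(n'=-Pn\).

\subsection{Lemma \ref{local} Proof}\label{applocal}

Fix \(w\). For \(h>0\), let \(x_h\) take the values \(\pm h\), with the unique probabilities that make it marginal at \(w\). Taylor's theorem gives
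\begin{equation}\label{moments}
\E x_h=\tfrac12A(w)h^2+O(h^3),\qquad \E x_h^2=h^2,\qquad \E x_h^3=O(h^4).
\end{equation}
We first record what follows from pairing \(x_h\) with a risk of any size.

\begin{lemma}\label{necessary}
If \(u\) is fixed-wealth proper, then it has DARA and, for all \(w,\xi\in\R\),
\begin{equation}\label{N}
m(\xi)\left(A(\xi)-A(w)\right)\ge A'(w)\left(u(\xi)-u(w)\right).
\end{equation}
\end{lemma}
\begin{proof}
Let \(f(\xi)\coloneqq n(\xi)-A(w)m(\xi)\), which is the left side of \eqref{N}. If \(y\) is undesirable at \(w\), then fixed-wealth properness and \eqref{moments} give
\[
0\ge\E u_y(w+x_h)-u_y(w)=-\tfrac12h^2\,\E f(w+y)+O(h^3).
\]
Hence \(\E f(w+y)\ge0\). Taking \(y\) to be a sure loss yields DARA.

Next, take \(\xi\) and \(\xi'\) on opposite sides of \(w\), and let \(y\) be the marginal risk with \(w+y\in\{\xi,\xi'\}\). The inequality \(\E f(w+y)\ge0\) becomes
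\[
f(\xi)\ge\frac{f(\xi')}{u(\xi')-u(w)}\left(u(\xi)-u(w)\right).
\]
As \(\xi'\to w\), the fraction tends to \(f'(w)/m(w)=A'(w)\).
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Lemma \ref{necessary} gives the first inequality in \eqref{LP}. For the rest, let \(u\) be any utility and let \(x\) and \(y\) be independent copies of \(x_h\). With derivatives evaluated at \(w\),
\begin{multline*}
u(w+x+y)-u(w+x)-u(w+y)+u(w)\\
=u''xy+u'''\,\frac{x^2y+xy^2}{2}+u''''\left(\frac{x^3y+xy^3}{6}+\frac{x^2y^2}{4}\right)+O(h^5).
\end{multline*}
Taking expectations and using \eqref{moments},
\[
\E u(w+x+y)-u(w)=-\tfrac14h^4\,Q_u(w,A(w))+O(h^5).
\]
If \(Q_u(w,A(w))<0\), this is strictly positive for small \(h\). Subtracting a small enough positive constant from both risks gives the stated strict inequalities, which violate fixed-wealth properness.
\end{proof}

\subsection{Two Sufficiency Lemmas}

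For \(w,s,t\in\R\), define, with oriented integrals,
\begin{align*}
I(w,s,t)&\coloneqq\log\frac{n(w+s+t)\,n(w)}{n(w+s)\,n(w+t)}=-\int_0^s\!\!\int_0^tP'(w+\sigma+\tau)\,d\tau\,d\sigma,\\
R(w,s)&\coloneqq\frac{A(w)}{A(w+s)}-1=\exp\left(\int_w^{w+s}(P-A)\right)-1,\\
G(w,s,t)&\coloneqq e^{I(w,s,t)}-1+R(w,s)R(w,t).
\end{align*}

\begin{lemma}\label{sufficient}
If \(u\) has DARA and \(st\,G(w,s,t)\ge0\) for all \(w,s,t\), then \(u\) is fixed-wealth proper.
\end{lemma}
\begin{proof}
Translate so that initial wealth is \(0\). Let \(\Phi(s,t)\coloneqq n(s)n(t)G(0,s,t)/n(0)\). Expanding,
\begin{equation}\label{Phi}
\Phi(s,t)=n(s+t)-\frac{m(s)n(t)+n(s)m(t)}{m(0)}+\frac{n(0)m(s)m(t)}{m(0)^2}.
\end{equation}
Since \(st\,\Phi(s,t)\ge0\), the oriented integral \(\int_0^x\int_0^y\Phi\) is nonnegative for all real \(x\) and \(y\).

Suppose first that risks \(x\) and \(y\) are marginal, so that \(\E\int_0^xm=\E\int_0^ym=0\). By independence, only the first term of \eqref{Phi} survives integration and expectation. Therefore
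\[
0\le\E\int_0^x\!\!\int_0^yn(s+t)\,dt\,ds=u(0)-\E u(x+y).
\]

If \(x\) and \(y\) are merely undesirable, choose \(c,c'\ge0\) such that \(x+c\) and \(y+c'\) are marginal. The previous step gives \(\E u_y(c'+x+c)\le u(0)=u_y(c')\). Thus \(x+c\), and with it \(x\), is undesirable for \(u_y\) at wealth \(c'\). Because \(u_y\) has DARA, \(x\) is also undesirable for \(u_y\) at wealth \(0\), as required.
\end{proof}

Under DARA, \(sR(w,s)\ge0\). Consequently,
\begin{equation}\label{easy}
\text{DARA and }\ st\,I(w,s,t)\ge0\quad\Rightarrow\quad st\,G(w,s,t)\ge0.
\end{equation}
A standard utility satisfies the premise everywhere, as do its derived utilities. This proves Kimball's result that standard utilities are proper.

The next lemma measures how large a rise in prudence the cushion can absorb.

\begin{lemma}\label{cushion}
Fix \(D,r>0\) and set \(\lambda\coloneqq1-e^{-Dr}\). Let \(W\) be an interval on which
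\[
P-A\ge D,\qquad P'\le\frac{\lambda^2}{r^2},\qquad\text{and}\qquad P(\xi')-P(\xi)\le\frac{\lambda^2}{r}\ \text{ whenever }\xi<\xi'.
\]
If \(w\), \(w+s\), \(w+t\), and \(w+s+t\) lie in \(W\), then \(st\,G(w,s,t)\ge0\).
\end{lemma}
\begin{proof}
Assume \(st\ne0\), and let \(\sigma\le\tau\) be \(|s|\) and \(|t|\) in increasing order. Integrating \(P'\) first along the longer side of the rectangle gives
\[
\sgn(st)\,I(w,s,t)\ge-J,\qquad\text{where}\qquad J\coloneqq\frac{\lambda^2}{r^2}\,\sigma\min\{\tau,r\}.
\]
Let \(h(\xi)\coloneqq1-e^{-D\xi}\). We claim that
\begin{equation}\label{key}
1-e^{-J}\le h(\sigma)h(\tau).
\end{equation}
Suppose that \(\sigma\le r\). As \(h\) is increasing and concave, with \(h(0)=0\) and \(h(r)=\lambda\), we have \(h(\sigma)\ge\lambda\sigma/r\) and \(h(\tau)\ge\lambda\min\{\tau,r\}/r\). Hence \(h(\sigma)h(\tau)\ge J\ge1-e^{-J}\).

Suppose instead that \(\sigma>r\), so \(J=\lambda^2\sigma/r\). On \([0,\infty)\), the function
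\[
-\log\left(1-h(\xi)^2\right)=D\xi-\log\left(2-e^{-D\xi}\right)
\]
is convex, vanishes at \(0\), and is at least \(\lambda^2\) at \(r\). It is therefore at least \(J\) at \(\sigma\). Thus \(1-e^{-J}\le h(\sigma)^2\le h(\sigma)h(\tau)\), which proves \eqref{key}.

The bound \(P-A\ge D\) gives \(R(w,s)\ge e^{Ds}h(s)\) if \(s>0\), and \(R(w,s)\le-h(|s|)\) if \(s<0\). The same holds for \(t\). When \(st>0\), it follows that
\[
G\ge e^{-J}-1+h(\sigma)h(\tau)\ge0.
\]
When \(st<0\), note that \(\lambda^2\le\lambda\le Dr\), so \(J\le D\sigma\). Then
\[
G\le e^{J}\left(1-e^{-J}\right)-e^{D\sigma}h(\sigma)h(\tau)\le0.\qedhere
\]
\end{proof}

\subsection{Theorem \ref{background} Proof}\label{appbackground}

Fix a smooth function \(\rho\), supported in \([-2,2]\), such that
\[
\rho\le\rho(0)=\tfrac18,\qquad \rho\le0\text{ outside }(-1,1),\qquad \int_{-2}^{-1}\rho=\int_1^2\rho=-1.
\]
For small \(\delta>0\), define
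\begin{align*}
P(w)&\coloneqq1+\int_{-\infty}^w\rho(\xi/\delta)\,d\xi,\\
n(w)&\coloneqq\exp\left(-w-\int_{-\infty}^w(P-1)\right),\qquad m(w)\coloneqq1+\int_w^\infty n.
\end{align*}
As \(\delta\downarrow0\), \(P\to1\) uniformly, so the last integral is finite for small \(\delta\). Let \(u\) be an antiderivative of \(m\). It is a utility with \(-u''=n\) and prudence \(P\).

On \([-3\delta,3\delta]\), dominated convergence gives \((m,n,P)\to(2,1,1)\) uniformly, so \(P-A\to1/2\) there. On \((-\infty,-2\delta]\), we have \(P=1\) and
\begin{equation}\label{left}
m(w)=c_\delta+e^{-w},\qquad\text{where } c_\delta\to1.
\end{equation}
On \([2\delta,\infty)\), \(P\) is constant and \(m=1+n/P\). For small \(\delta\), then, \(P>A\) in all three regions, and \(u\) has DARA.

\begin{claim}\label{claimfixed}
For all sufficiently small \(\delta\), \(u\) is fixed-wealth proper.
\end{claim}
\begin{proof}
Set \(D=2/5\). Since \(D^2>1/8\), we may choose \(r>0\) with \((1-e^{-Dr})^2/r^2\ge1/8\). Take \(\delta\) so small that \(6\delta\le r\) and \(P-A\ge D\) on \(W\coloneqq[-3\delta,3\delta]\). Then \(W\) meets the hypotheses of Lemma \ref{cushion}.

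Fix \(w,s,t\) with \(st\ne0\), and let \(S\) be the convex hull of \(\{w,w+s,w+t,w+s+t\}\). By Lemma \ref{sufficient}, it is enough to show that \(st\,G(w,s,t)\ge0\). If \(S\subseteq W\), this is Lemma \ref{cushion}. Suppose that \(S\not\subseteq W\). We have
\[
\sgn(st)\,I(w,s,t)=-\int_SP'(\xi)k(\xi)\,d\xi,
\]
where \(k\) is the convolution of the indicators of two intervals of lengths \(|s|\) and \(|t|\). Its graph is a trapezoid with base \(S\), so \(k\) is nonnegative and concave on \(S\). By \eqref{easy}, it remains to show that \(\int_SP'k\le0\).

This is clear if \(S\) misses \((-\delta,\delta)\), because \(P'\le0\) on \(S\) in that case. Otherwise, \(S\) meets \((-\delta,\delta)\) and contains \(3\delta\) or \(-3\delta\). The cases are symmetric, so say \(3\delta\in S\). For \(\xi\in S\cap(-\delta,\delta)\) and \(\xi'\in[\delta,2\delta]\), concavity gives
\[
k(\xi')\ge\frac{3\delta-\xi'}{3\delta-\xi}\,k(\xi)\ge\tfrac14k(\xi).
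\]
Let \(k^*\) be the supremum of \(k\) on \((-\delta,\delta)\). That interval contributes at most \(2\delta k^*/8\) to \(\int_SP'k\). The interval \([\delta,2\delta]\), over which \(P'\) is nonpositive and integrates to \(-\delta\), contributes at most \(-\delta k^*/4\). The remaining contribution is nonpositive, and hence so is the total.
\end{proof}

\begin{claim}\label{claimrandom}
Let \(z\) equal \(-L\) with probability \(\pi\) and \(0\) otherwise, where \(\pi/(1-\pi)=8e^{-L}\). For all sufficiently small \(\delta\) and large \(L\), \(u_z\) violates the second inequality in \eqref{LP} at \(0\).
\end{claim}
\begin{proof}
Let \(V\coloneqq u_z/(1-\pi)\). By \eqref{left}, near zero,
\[
V'(w)=m(w)+8e^{-w}+8c_\delta e^{-L}.
\]
Let \(a\) be the risk aversion of \(V\) at zero. As \(\delta\downarrow0\) and \(L\to\infty\),
\[
a=\frac{n(0)+8}{m(0)+8+8c_\delta e^{-L}}\to\frac9{10},
\]
and, by \eqref{Q},
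\[
Q_V(0,a)=n(0)\left[(P(0)-a)^2-\tfrac18\right]+8(1-a)^2\to\frac9{100}-\frac18<0.\qedhere
\]
\end{proof}

Fix a \(\delta\) small enough for both claims. For every large \(L\), Lemma \ref{local}, applied to \(u_z\) at \(0\), supplies the required \(x\) and \(y\). The variance of \(z\) is at most \(8L^2e^{-L}\), which tends to zero. This proves Theorem \ref{background}. \qed

\subsection{Proposition \ref{cone} Proof}\label{appcone}

\begin{proof}
Write \(\eta\coloneqq\lambda^2/r^2\). We first show that (a)--(c) imply fixed-wealth properness. Condition (a) gives DARA. By Lemmas \ref{sufficient} and \ref{cushion}, with \(W=\R\), it suffices to prove that \(P(\xi')-P(\xi)\le\eta r\) whenever \(\xi<\xi'\).

If \(\xi'-\xi\le r\), this follows from (b). Otherwise, let \(f\coloneqq\log n\) and \(\ell\coloneqq r/2\). Since \(f''=-P'\ge-\eta\),
\[
f'(\xi)\le\frac{f(\xi+\ell)-f(\xi)}{\ell}+\frac{\eta\ell}2
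\quad\text{and}\quad
f'(\xi')\ge\frac{f(\xi')-f(\xi'-\ell)}{\ell}-\frac{\eta\ell}2.
\]
If \(f\) were replaced by the convex \(\varphi\), the first difference quotient would be no larger than the second. By (c), therefore,
\[
P(\xi')-P(\xi)=f'(\xi)-f'(\xi')\le\eta\ell+\frac4\ell\cdot\frac{\lambda^2}{16}=\eta r.
\]

Next we show that each condition passes to every \(u_z\). Condition (a) can be written \(u'''-Dn\ge n^2/m\). The left side is linear in \(u\), and the Cauchy--Schwarz inequality gives
\[
\E\,\frac{n(w+z)^2}{m(w+z)}\ge\frac{\left(\E n(w+z)\right)^2}{\E m(w+z)},
\]
so \(u_z\) satisfies (a).\footnote{\citet{CK} preserve a lower bound on \(P/A\) in a similar way.} By (b), \(w\mapsto e^{\eta w^2/2}n(w+z)\) is log-convex for each realization of \(z\). Its expectation is then log-convex, which is (b) for \(u_z\). Finally, \(u_z\) satisfies (c) with the convex function \(w\mapsto\log\E e^{\varphi(w+z)}\).

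Every \(u_z\) is thus fixed-wealth proper, so \(u\) is proper. The same three arguments apply with sums in place of expectations.
\end{proof}

\subsection{Theorem \ref{germ} Proof}\label{appgerm}

\begin{proof}
Translate so that \(w_0=0\), and mark the objects belonging to \(u_*\) with a star. Let \(D_0\coloneqq P_*(0)-A_*(0)>0\), and define
\[
m_0(w)\coloneqq m_*(0)\exp\left(\frac{A_*(0)}{D_0}\left(e^{-D_0w}-1\right)\right).
\]
This marginal utility has risk aversion \(A_0(w)=A_*(0)e^{-D_0w}\) and prudence \(P_0=A_0+D_0\). In particular, \(P_0'<0\), so \(\varphi\coloneqq\log(-m_0')\) is convex.

Since \(m'=-Am\) and \(m''=APm\), the difference \(f\coloneqq m_*-m_0\) vanishes at \(0\) together with its first two derivatives. Near \(0\), therefore, \(|f^{(k)}(w)|\le C|w|^{3-k}\) for \(k=0,1,2,3\) and some constant \(C\).

We splice \(m_*\) into \(m_0\) with a slowly varying cutoff. Fix a smooth \(\zeta\colon\R\to[0,1]\) that equals \(1\) on \((-\infty,-2]\) and \(0\) on \([-1,\infty)\). For large \(j\), let \(\chi_j(w)\coloneqq\zeta(j^{-1}\log|w|)\), with \(\chi_j(0)\coloneqq1\). This smooth function equals \(1\) near \(0\) and vanishes outside \(B_j\coloneqq[-e^{-j},e^{-j}]\). For a constant \(C'\) independent of \(j\),
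\[
\left|\chi_j^{(k)}(w)\right|\le\frac{C'}{j|w|^k},\qquad k=1,2,3.
\]
Set \(m_j\coloneqq m_0+\chi_jf\). Outside \(B_j\), \(m_j=m_0\). On \(B_j\), Leibniz's rule shows that, uniformly as \(j\to\infty\),
\begin{align*}
m_j^{(k)}&=m_*^{(k)}(0)+o(1),\qquad k=0,1,2,\\
m_j'''&=(1-\chi_j)\,m_0'''(0)+\chi_j\,m_*'''(0)+o(1).
\end{align*}
Thus \(u_j(w)\coloneqq u_*(0)+\int_0^wm_j\) is a utility for large \(j\), and it equals \(u_*\) near \(0\).

The expression \(P'=(m''/m')^2-m'''/m'\) is affine in \(m'''\). Writing \(M\coloneqq\max\{P_*'(0),0\}\), we obtain, uniformly on \(\R\),
\[
P_j-A_j=D_0+o(1),\qquad P_j'\le M+o(1),\qquad \log(-u_j'')=\varphi+o(1).
\]
By hypothesis, \(M<D_0^2\). Choose \(D\in(0,D_0)\) with \(M<D^2\), and then \(r>0\) with \(M<(1-e^{-Dr})^2/r^2\). For large \(j\), \(u_j\) satisfies (a)--(c) of Proposition \ref{cone}, and so is proper.
\end{proof}

\subsection{Theorem \ref{test} Necessity Proof}\label{apptest}

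The first step extracts from \eqref{N} the restriction imposed by a very poor DM.

\begin{lemma}\label{poor}
Let \(u\) be fixed-wealth proper, with \(P\) nondecreasing on some interval \((-\infty,\bar w]\). Let \(b\coloneqq\lim_{w\to-\infty}P(w)\). Then
\[
\int_{-\infty}^\xi(P-b)\,n\le0\quad\text{for every }\xi\in\R.
\]
\end{lemma}
\begin{proof}
By DARA, \(0<A(w)\le A(w')\le P(w')\) whenever \(w'<w\). Hence \(0<A\le b\) everywhere. Let \(g\coloneqq m(b-A)=bm-n\ge0\). Its derivative \(g'=(P-b)n\) is nonnegative on \((-\infty,\bar w]\). It follows that \(g\) has a finite limit \(c\) at \(-\infty\), and that \(g'(w_k)\to0\) along some sequence \(w_k\to-\infty\).

As \(w\to-\infty\), DARA implies that \(m(w)\to\infty\), and so \(A=b-g/m\to b\). L'H\^opital's rule then gives \(u/m\to-1/b\). Differentiating \(A=b-g/m\) yields \(A'=-(g'+Ag)/m\). At \(w=w_k\), inequality \eqref{N} therefore reads
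\[
m(\xi)\left(A(\xi)-A(w_k)\right)\ge-\left(g'(w_k)+A(w_k)g(w_k)\right)\frac{u(\xi)-u(w_k)}{m(w_k)}.
\]
The left side tends to \(-g(\xi)\) and the right side to \(-c\). Thus \(\int_{-\infty}^\xi g'=g(\xi)-c\le0\).
\end{proof}

We will also use the function \(H\coloneqq Pm-n=m(P-A)\). It is nonnegative everywhere exactly when \(u\) has DARA, and it satisfies
\begin{equation}\label{H}
H'=P'm.
\end{equation}

Now suppose that all standard utilities pass \(\mathcal T\) and that only fixed-wealth proper utilities do. Toward a contradiction, let \(u\) pass \(\mathcal T\) without being standard. By Lemma \ref{local}, \(u\) has DARA, so \(P'(w_1)>0\) for some \(w_1\). Let
\[
w_0\coloneqq\inf\left\{w<w_1\colon P'\ge0\text{ on }[w,w_1]\right\}.
\]
If \(w_0=-\infty\), then \(P\) is nondecreasing and nonconstant on \((-\infty,w_1]\), contrary to Lemma \ref{poor}. So \(w_0\) is finite, \(P'(w_0)=0\), and \(P'\) takes negative values in every left neighborhood of \(w_0\).

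Moreover, \(H(w_0)>0\). Indeed, \eqref{LP} and \eqref{H} give \(H\ge0\) and \(H'\le(P-A)H\). If \(H(w_0)=0\), Gr\"onwall's inequality would force \(H=0\) on \([w_0,\infty)\), and hence \(P'(w_1)=0\).

For small \(\delta>0\), choose a smooth function \(F_\delta\) with
\[
F_\delta=P'\text{ on }[w_0,\infty),\qquad F_\delta=0\text{ on }(-\infty,w_0-\delta],
\]
and \(-|P'|\le F_\delta\le0\) in between. To see that one exists, consider two cases. If all derivatives of \(P'\) vanish at \(w_0\), set \(F_\delta=0\) to the left of \(w_0\). Otherwise, \(P'\) has a constant strict sign just to the left of \(w_0\). That sign must be negative, and we multiply \(P'\) by a smooth cutoff.

Let \(\tilde u\) be the function whose prudence satisfies \(\tilde P'=F_\delta\) and which agrees with \(u\) through the third derivative at \(w_0\). Then \(\tilde u=u\) on \([w_0,\infty)\). Also, \(\tilde n>0\) everywhere, and \(\tilde m\ge m(w_0)>0\) to the left of \(w_0\). So \(\tilde u\) is a utility.

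\begin{claim}\label{passes}
The utility \(\tilde u\) passes \(\mathcal T\).
\end{claim}
\begin{proof}
At any \(w\ge w_0\), \(\tilde u\) has the same value and derivatives as \(u\). For \(w<w_0\), it suffices to find a standard utility that equals \(\tilde u\) near \(w\).

Pick \(w'\in(w,w_0)\). By \eqref{H}, \(\tilde H\ge H(w_0)>0\) on \((-\infty,w_0]\), and in particular \(\tilde P>0\) there. For \(0<\gamma<w_0-w'\), let \(\chi\colon\R\to[0,1]\) be smooth, equal to \(1\) on \((-\infty,w']\), and equal to \(0\) on \([w'+\gamma,\infty)\). Let \(v\) equal \(\tilde u\) on \((-\infty,w']\), and extend it to the right by \(P_v'=\chi F_\delta\). Then \(P_v'\le0\) and \(n_v>0\) everywhere.

On \([w',w'+\gamma]\), \(P_v'\) is bounded independently of \(\gamma\). For small \(\gamma\), therefore, \(m_v\), \(P_v\), and \(H_v\) remain positive on that interval. Beyond it, \(P_v\) is constant, and so is \(H_v\) by \eqref{H}. Hence \(m_v=(H_v+n_v)/P_v>0\) there as well. Thus \(v\) is a utility with \(H_v>0\) and \(P_v'\le0\), so it is standard.
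\end{proof}

By Claim \ref{passes}, \(\tilde u\) is fixed-wealth proper. Its prudence equals a constant \(b_\delta\) on \((-\infty,w_0-\delta]\), so Lemma \ref{poor} gives
\[
\int_{w_0-\delta}^{w_0}\left(\tilde P-b_\delta\right)\tilde n+\int_{w_0}^{w_1}\left(P-b_\delta\right)n\le0.
\]
As \(\delta\downarrow0\), the bound on \(F_\delta\) implies that \(b_\delta\to P(w_0)\) and that the first integral vanishes. We conclude that
\[
\int_{w_0}^{w_1}\left(P-P(w_0)\right)n\le0.
\]
But \(P\) is nondecreasing and nonconstant on \([w_0,w_1]\), so this integral is strictly positive. The contradiction completes the proof. \qed

\end{document}
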